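\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\begin{document}

\title{\bf Optimal bounds on the jet-quenching parameter in STU and general black brane backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the jet-quenching parameter $\hat q$ of every static, planar, isotropic, asymptotically $AdS_5$ black brane which obeys the null energy condition. We determine the exact range of $\hat q$ at given temperature, entropy density and enthalpy. In particular $(s/s_0)^{3/4}\leq\hat q/\hat q_0\leq(s/s_0)^{2/3}(\epsilon+p)/Ts$, where $s_0$ and $\hat q_0$ belong to the neutral conformal plasma at the same temperature. For the STU background we prove that the charges enhance $\hat q$ in the whole stable region around the neutral solution, and we find the optimal upper limit of the enhancement in ten dimensions. We also bound $\hat q$ by the heavy quark momentum diffusion coefficient in dilaton models, and we treat the Gauss-Bonnet correction at finite coupling.
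\end{abstract}
\newpage
\tableofcontents
\newpage

\section{Introduction}
The AdS/CFT correspondence \cite{adscft} turns questions about a strongly coupled plasma into questions about a black brane. Its most useful predictions for the quark-gluon plasma are those which do not depend on the bulk matter, since the dual of QCD is unknown. The ratio of shear viscosity to entropy density is the standard example \cite{kss}. The jet-quenching parameter $\hat q$, which Liu, Rajagopal and Wiedemann extracted from a light-like Wilson loop \cite{lrw}, is not universal. It is an integral over the whole exterior geometry, and it has been calculated one model at a time.

An important family of models is the STU black hole, which describes a plasma with three R-charges. One charge was studied in Refs. \cite{cg,lm}. Avramis and Sfetsos \cite{as} obtained elliptic integrals for one charge and for two equal charges in ten dimensions. Armesto, Edelstein and Mas \cite{aem} obtained the integral for three arbitrary charges, and their plots show an enhancement of $\hat q$ which is not always monotonic. Bitaghsir Fadafan, Pourhassan and Sadeghi \cite{fps} worked with the five-dimensional metric. They found numerically that $\hat q$ exceeds its neutral value and grows with the number of charges (see also \cite{ps}).

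Non-conformal plasmas were considered in Refs. \cite{buchel,lrs,dr,gkmn}, and recently in a Bayesian analysis at finite baryon density \cite{khan}. For a class of conformal theories at equal $N$, coupling and temperature, $\hat q$ scales as the square root of the entropy density \cite{lrw2}. Gauss-Bonnet corrections were studied numerically in Refs. \cite{fadafan,pokhrel}. On the other hand, the null energy condition (NEC) gives model-independent inequalities for other quantities. Examples are the holographic $c$-theorem \cite{fgpw}, the bounds on entanglement spreading \cite{mezei}, the planar Penrose inequality \cite{xy} and Ageev's bound on the normalized drag force \cite{ageev}. We use the same monotonic functions of the radius as these works. We are not aware of an earlier bound of this type for $\hat q$.

In this paper we find how large and how small $\hat q$ can be when only the thermodynamics of the plasma is known. Let $s_0$ and $\hat q_0$ refer to the AdS-Schwarzschild brane with the same temperature, AdS radius, Newton constant and string tension, and put
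\be\label{so}
\sigma=\frac{s}{s_0},\qquad \omega=\frac{\epsilon+p}{Ts}.
\ee
For a string of constant tension in any black brane obeying the NEC we prove
\be\label{main}
\max\left(\sigma^{3/4},\sigma^{5/6}\right)\leq\LL(\sigma,\omega)\leq\frac{\hat q}{\hat q_0}\leq\omega\,\sigma^{2/3}.
\ee
Here $\LL=\sigma^{3/4}$ for $\sigma\leq1$, and $\LL$ is given by the equation (\ref{Lbig}) for $\sigma>1$. Every value strictly between $\LL$ and $\omega\sigma^{2/3}$ occurs, so neither bound can be improved at any allowed $(\sigma,\omega)$. The enhancement seen in Refs. \cite{aem,fps} is then explained by the fact that the charges raise the entropy at fixed temperature. Throughout we take the prescription of Ref. \cite{lrw} as the definition of $\hat q$.

The plan of the paper is the following. Section 2 describes the backgrounds. In section 3 we prove the relation (\ref{main}) and its optimality, and in section 4 we include a dilaton. Section 5 is devoted to the STU black holes and section 6 to the Gauss-Bonnet term. We conclude in section 7.

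\section{Black brane and STU backgrounds}
We write the Einstein frame metric of a static, planar and isotropic black brane as
\be\label{metric}
ds^2=b(z)^2\left(-h(z)dt^2+d\vec x^2+\frac{dz^2}{h(z)}\right),\qquad 0<z\leq z_h,
\ee
and define
\be
n=R\left(\frac1b\right)',\qquad W=-b^3h',
\ee
where $R$ is the asymptotic AdS radius. Our assumptions are the following.
\begin{itemize}
\item[(i)] The functions $b>0$ and $h$ are smooth on $(0,z_h]$, with $h>0$ for $z<z_h$, $h(z_h)=0$ and $h'(z_h)=-4\pi T<0$.
\item[(ii)] For $z\to0$ one has $h\to1$, $1/b\to0$, $n\to1$ and $W\to W_0<\infty$.
\item[(iii)] The Ricci tensor obeys $\mathcal{R}_{MN}l^Ml^N\geq0$ for every null vector $l$.
\end{itemize}
In Einstein gravity (iii) is the NEC. It holds for any number of minimally coupled scalars and Maxwell fields with positive kinetic terms, whatever the potential. Up to a rotation and a rescaling, a null vector is $l=h^{-1/2}\partial_t+h^{1/2}\cos\theta\,\partial_z+\sin\theta\,\partial_1$, and one finds
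\be
\mathcal{R}_{MN}l^Ml^N=\frac{3hb}{R}\,n'\cos^2\theta-\frac{W'}{2b^3}\sin^2\theta .
\ee
Therefore (iii) is equivalent to
\be\label{nec}
n'\geq0,\qquad W'\leq0.
\ee

At the horizon $s=b_h^3/4G_5$, so $W_h=4\pi Tb_h^3=16\pi G_5Ts$. For the Brown-York tensor at constant $z$, with induced metric $\gamma$, one has $\sqrt{-\gamma}\,(T^1{}_1-T^t{}_t)=W/16\pi G_5$. Counterterms proportional to the induced metric drop out of this difference, so $W_0=16\pi G_5(\epsilon+p)$. The AdS-Schwarzschild brane has $b_h=\pi RT$. Hence the quantities (\ref{so}) are
\be\label{geom}
\sigma=\left(\frac{b_h}{\pi RT}\right)^3,\qquad\omega=\frac{W_0}{W_h}\geq1 .
\ee
The proofs use only these geometric expressions.

Since $W\geq W_h>0$, the function $g=1-h$ increases strictly from $0$ to $1$ and can serve as the radial coordinate. Define
\be\label{vX}
v=\frac{W_h}{W},\qquad X=\frac{RW_h}{4b^4}.
\ee
By the relation (\ref{nec}), $v(g)$ is nondecreasing from $1/\omega$ to $1$, and $n(g)$ is nondecreasing from $1$. Using $dg/dz=W/b^3$ we get
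\be\label{X}
X(g)=\int_0^g nv\,dg',\qquad X(1)=\sigma^{-1/3}.
\ee
Thus $X$ is convex and vanishes at $g=0$, so that
\be\label{chord}
\frac g\omega\leq X(g)\leq\sigma^{-1/3}g .
\ee
The second inequality is equivalent to the drag force bound of Ref. \cite{ageev}. The first one gives $\sigma\leq\omega^3$, which is the planar Penrose inequality \cite{xy}. Equality $\sigma=\omega^3$ requires $n\equiv v\equiv1$, which is the AdS-Schwarzschild brane.

Our main example is the planar STU solution \cite{bcs,ss},
\be\label{stu}
ds^2=-\frac{f}{\HH^{2/3}}dt^2+\HH^{1/3}\left(\frac{r^2}{R^2}d\vec x^2+\frac{dr^2}{f}\right),\qquad
f=\frac{r^2}{R^2}\left(\HH-\frac{r_0^4}{r^4}\right),
\ee
with $\HH=\prod_{i=1}^3(1+q_i/r^2)$ and $q_i\geq0$. Ref. \cite{fps} starts with the function $f$ of the spherical solution and reaches the planar one by a rescaling. We use the planar solution from the beginning. With $u=r^2$ and $Y=\prod_i(u+q_i)$ one has
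\be\label{stub}
b=\frac{Y^{1/6}}{R},\qquad g=\frac{r_0^4u}{Y},\qquad dz=-\frac{R^2du}{2\sqrt Y},
\ee
and therefore
\be
n=\frac{dY^{1/3}}{du},\qquad W=\frac{2r_0^4}{R^5}\left(\sum_i\frac{u}{u+q_i}-1\right).
\ee
The geometric mean $Y^{1/3}$ is concave in $u$, and $W$ is nondecreasing in $u$. So the relation (\ref{nec}) holds. Put
\be
k_i=\frac{q_i}{r_h^2},\qquad A=\sum_ik_i,\qquad D=2+A-k_1k_2k_3,\qquad\HH_h=\prod_i(1+k_i).
\ee
Then $r_0^4=r_h^4\HH_h$, and $r_h$ is a non-degenerate outer horizon when $D>0$. In that case
\be\label{stuth}
T=\frac{r_hD}{2\pi R^2\sqrt{\HH_h}},\qquad\sigma=\frac{8\HH_h^2}{D^3},\qquad\omega=\frac{2\HH_h}{D}.
\ee

\section{Jet-quenching parameter}
We first recall the prescription of Ref. \cite{lrw}, in the normalization
\be
\hat q=8\sqrt2\,\lim_{L\to0}\frac{S-S_0}{L^-L^2}.
\ee
Here $S$ is the action of a string ending on a rectangle with sides $L^-$ along $x^-=(t-x^1)/\sqrt2$ and $L$ along $y=x^2$, and $S_0$ is the action of two straight strings. For a profile $z(y)$ at constant $x^+$,
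\be
S=\frac{L^-}{2\sqrt2\pi\alpha'}\int dy\,\sqrt{F\left(1+\frac{(\partial_yz)^2}{h}\right)},\qquad F=b^4g .
\ee
The first integral is $(\partial_yz)^2=h(F/E^2-1)$ with constant $E$. The relation (\ref{chord}) says that $F\geq b_h^4$. So for $E<b_h^2$ the only turning point is the horizon, and
\be
L=2E\int_0^{z_h}\frac{dz}{\sqrt{h(F-E^2)}},\qquad
S-S_0=\frac{L^-}{\sqrt2\pi\alpha'}\int_0^{z_h}\frac{dz}{\sqrt h}\left(\frac{F}{\sqrt{F-E^2}}-\sqrt F\right).
\ee
The same inequality makes the expansion in small $E$ uniform. It gives the known formula \cite{buchel,aem}
\be\label{qI}
\hat q=\frac{1}{\pi\alpha'I},\qquad I=\int_0^{z_h}\frac{dz}{b^2\sqrt{g(1-g)}}.
\ee

Now we introduce
\be
K(g)=\frac{1}{\sqrt{g(1-g)}},\qquad\BB=\int_0^1g^{-1/4}K\,dg=\frac{\Gamma(1/4)\Gamma(1/2)}{\Gamma(3/4)}\approx5.244 .
\ee
By using $dz=b^3dg/W$ and the relation (\ref{vX}) we obtain $I=(R/4)^{1/4}W_h^{-3/4}J$, where
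\be\label{J}
J=\int_0^1v\,X^{-1/4}K(g)\,dg .
\ee
For the AdS-Schwarzschild brane $J=\BB$ and $\hat q_0=4\pi^2\sqrt\lambda\,T^3/\BB$, with $\sqrt\lambda=R^2/\alpha'$. At fixed temperature $W_h$ is proportional to $\sigma$, so in general
\be\label{ratio}
\frac{\hat q}{\hat q_0}=\sigma^{3/4}\,\frac{\BB}{J}.
\ee
The problem is therefore to find the range of $J$ over monotonic $v$ and $n$ subject to the constraint (\ref{X}).

\subsection{Upper bound}
Since $v\geq1/\omega$ and $X\leq\sigma^{-1/3}g$, we have $J\geq\sigma^{1/12}\BB/\omega$. Hence
\be\label{upper}
\frac{\hat q}{\hat q_0}\leq\omega\,\sigma^{2/3}.
\ee
Equality requires $v$ and $nv$ to be constant, so that $n\equiv v\equiv1$.

\subsection{Lower bound}
Here a pointwise estimate in $g$ is not enough, because lowering $v$ decreases the first factor in the equation (\ref{J}) and increases the second. We proceed in four steps.

\emph{Change of variable.} Let $V(g)=\int_0^gv\,dg'$ and $c=V(1)$. From $n\geq1$ and $v\leq1$ we get
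\be
X\geq V,\qquad c\leq\tau\equiv\min\left(1,\sigma^{-1/3}\right).
\ee
We use $\xi=V/c$ as the integration variable and write $g=\varphi(\xi)$. Then $\varphi(0)=0$, $\varphi(1)=1$ and $\varphi'=c/v$. So $\varphi$ is concave with $c\leq\varphi'\leq\omega c$, and
\be\label{step1}
J\leq c^{3/4}\int_0^1\xi^{-1/4}K(\varphi(\xi))\,d\xi .
\ee

\emph{Comparison with a broken line.} Define $\xi_*$ by $\varphi(\xi_*)=1/2$, and let $a=1/(2\xi_*)$ be the slope of the chord from the origin to this point. Concavity gives $\varphi\geq\xi$, so $1\leq a\leq\omega c$. Put
\be
\varphi_{a,c}(\xi)=\min\{a\xi,\;1-c(1-\xi)\}.
\ee
For $\xi\leq\xi_*$ the graph of $\varphi$ lies above the chord, so $\varphi_{a,c}\leq\varphi\leq1/2$. For $\xi\geq\xi_*$ it lies below the continuation of the chord. It also lies below $1-c(1-\xi)$, because $\varphi'\geq c$. So $1/2\leq\varphi\leq\varphi_{a,c}$ there. The function $K$ decreases on $(0,1/2]$ and increases on $[1/2,1)$. Therefore $K(\varphi)\leq K(\varphi_{a,c})$ in both intervals, and
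\be\label{step2}
J\leq\Phi(a,c)\equiv c^{3/4}\int_0^1\xi^{-1/4}K(\varphi_{a,c})\,d\xi .
\ee

\emph{Dependence on $c$.} One can rewrite
\be\label{step3}
\Phi(a,c)=c^{1/4}\int_0^1\frac{\xi^{-1/4}\,d\xi}{\sqrt{\varphi_{a,c}(\xi)\,\max\{(1-a\xi)/c,\;1-\xi\}}}.
\ee
Both factors under the root are nonincreasing in $c$. (If $1-a\xi<0$ the maximum is $1-\xi$.) For $c\leq1$ they are at least $\xi$ and $1-\xi$ respectively. Thus
\be\label{simple}
J\leq\Phi(a,\tau)\leq\tau^{1/4}\BB,\qquad1\leq a\leq\omega\tau .
\ee
With the equation (\ref{ratio}) this already proves $\hat q/\hat q_0\geq\max(\sigma^{3/4},\sigma^{5/6})$. For $\sigma\leq1$ we have $\tau=1$ and $\Phi(a,1)=\BB$ for all $a$, so we set $\LL=\sigma^{3/4}$.

\emph{Dependence on $a$.} Let $\sigma>1$ and $\delta=1-\tau=1-\sigma^{-1/3}$. The corner of $\varphi_{a,\tau}$ lies at the height $\gamma(a)=a\delta/(a-\tau)$. This decreases from $1$ at $a=1$ to $\omega\delta/(\omega-1)$ at $a=\omega\tau$. The function $\Phi$ is continuous in $a$, and for $a>1$ we find
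\be
\partial_a\Phi(a,\tau)=\tau^{3/4}a^{-7/4}\,\Psi(\gamma(a)),\qquad\Psi(\gamma)=\int_0^\gamma g^{3/4}K'(g)\,dg .
\ee
The motion of the corner does not contribute, since the integrand is continuous there. The function $\Psi$ starts from zero, decreases up to $\gamma=1/2$, and then increases to $+\infty$. So it has exactly one zero $\gamma_*$ in $(0,1)$. After an integration by parts the equation for this zero reads
\be
\frac{\gamma_*^{1/4}}{\sqrt{1-\gamma_*}}=\frac34\int_0^{\gamma_*}\frac{dg}{g^{3/4}\sqrt{1-g}},\qquad\gamma_*\approx0.92 .
\ee
Hence $\Phi$ increases with $a$ while $\gamma(a)>\gamma_*$ and decreases afterwards. Its maximum is reached when the corner is at
\be\label{gamma}
\gamma=\max\left\{\gamma_*,\;\frac{\omega\delta}{\omega-1}\right\}.
\ee
For this broken line $V=(1-\delta/\gamma)g$ below the corner and $V=g-\delta$ above it. Returning to the variable $g$, we obtain $\hat q/\hat q_0\geq\LL$ with
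\be\label{Lbig}
\LL=\sigma^{3/4}\BB\left[\left(1-\frac\delta\gamma\right)^{3/4}\int_0^\gamma\frac{K\,dg}{g^{1/4}}+\int_\gamma^1\frac{K\,dg}{(g-\delta)^{1/4}}\right]^{-1}\qquad(\sigma>1).
\ee
By the relation (\ref{simple}), $\LL\geq\sigma^{5/6}$. This completes the proof of (\ref{main}).

Equality $\hat q/\hat q_0=\LL$ requires equality in (\ref{step1}) and (\ref{step2}), that is $n\equiv1$ and $\varphi=\varphi_{a,c}$. As $\varphi$ has no corner, $v$ is constant and so $v\equiv1$. Thus only the AdS-Schwarzschild brane saturates either bound.

\subsection{Optimality}
We now fix $\omega\geq1$ and $0<\sigma<\omega^3$, and show that the whole open interval between the bounds is realized. Take smooth nondecreasing functions $v$ and $n$ on $[0,1]$ with
\be\label{data}
v(0)=\frac1\omega,\qquad v(1)=1,\qquad n(0)=1,\qquad\int_0^1nv\,dg=\sigma^{-1/3}.
\ee
Set $W_h=4\sigma R^3(\pi T)^4$ and define $X$ and $b$ by the equations (\ref{X}) and (\ref{vX}). Define $z$ by $dz=R\,d(1/b)/n$ with $z=0$ at $g=0$, and put $h=1-g$. Then $-b^3h'=W_h/v$ and $b_h=\sigma^{1/3}\pi RT$. So we have a metric obeying (i)--(iii) with the prescribed $T$, $\sigma$ and $\omega$. For all such data the integrand of $J$ is at most $(\omega/g)^{1/4}K$. We may therefore pass to limits by dominated convergence.

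For the upper bound choose
\be
v_j=\frac1\omega+\left(1-\frac1\omega\right)g^j,\qquad n_j=1+d_j\left(1-(1-g)^j\right),
\ee
with $d_j$ fixed by the last condition in (\ref{data}). As $j\to\infty$ we have $d_j\to\omega\sigma^{-1/3}-1>0$. For $g<1$ also $v_j\to1/\omega$ and $X_j\to\sigma^{-1/3}g$. Hence $\hat q/\hat q_0\to\omega\sigma^{2/3}$.

For the lower bound let $v_\infty=1$ if $\sigma\leq1$. If $\sigma>1$, let $v_\infty=1-\delta/\gamma$ for $g<\gamma$ and $v_\infty=1$ for $g>\gamma$. The equation (\ref{gamma}) and $\sigma<\omega^3$ ensure that $v_\infty\geq1/\omega$ and $\gamma<1$. By smoothing the jumps from below, choose nondecreasing $v_j\leq v_\infty$ with the required end values and $v_j\to v_\infty$ almost everywhere. In all cases $\int_0^1v_j\,dg<\sigma^{-1/3}$. So the last condition in (\ref{data}) is solved by $n_j=1+d_jg^j$ with $0<d_j\leq(j+1)\omega\sigma^{-1/3}$. Then $0\leq X_j-V_j\leq\omega\sigma^{-1/3}g^{j+1}$, which tends to zero for $g<1$. Hence $\hat q/\hat q_0\to\LL$.

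Finally, take one member of each sequence. We interpolate linearly between the two functions $v$ and between the two functions $n-1$, and multiply $n-1$ by the positive constant which restores the constraint. Along this path $J$ is continuous, so all intermediate values occur.

We conclude that the metrics obeying (i)--(iii), other than the AdS-Schwarzschild brane, realize exactly the set
\be\label{region}
\omega\geq1,\qquad0<\sigma<\omega^3,\qquad\LL(\sigma,\omega)<\frac{\hat q}{\hat q_0}<\omega\,\sigma^{2/3}.
\ee
A particular matter Lagrangian will in general fill only a part of it.

Two consequences are immediate. A neutral plasma has $\epsilon+p=Ts$, so $\sigma\leq1$ and
\be\label{neutral}
\left(\frac s{s_0}\right)^{3/4}\leq\frac{\hat q}{\hat q_0}\leq\left(\frac s{s_0}\right)^{2/3}.
\ee
The two sides differ by the factor $\sigma^{-1/12}$. As long as $s\geq s_0/2$, the entropy fixes $\hat q$ to within six percent.

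Secondly, $s>s_0$ always implies $\hat q>\hat q_0$. Consider a conformal plasma whose neutral state is the AdS-Schwarzschild brane, with $p=p_0+\frac12\chi T^2\mu^2+O(\mu^4)$ and positive susceptibility $\chi$. Then $s=s_0+\chi T\mu^2+O(\mu^4)$. So a small chemical potential enhances $\hat q$ in every such theory.

\section{Effect of the dilaton and of a constant electric field}
In dilaton models the string moves in the metric $Z(z)\,ds^2$, where $Z$ is an exponential of the dilaton \cite{gkmn,khan}. We normalize $Z(0)=1$ and assume $1\leq Z\leq Z_h$, where $Z_h$ is the horizon value. This holds if the dilaton grows toward the horizon. Now $F$ is replaced by $Z^2F$, so the integrand of $I$ in the equation (\ref{qI}) is divided by $Z$. Applying (\ref{main}) to the Einstein frame metric we get
\be\label{dil}
\LL(\sigma,\omega)\leq\frac{\hat q}{\hat q_0}\leq Z_h\,\omega\,\sigma^{2/3}.
\ee
So the lower bound is unchanged.

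The factor $Z_h$ can be eliminated in favor of another observable. The drag force on a slow heavy quark is $Z_hb_h^2/2\pi\alpha'$ times its velocity \cite{drag,gkmn}. By the Einstein relation, its momentum diffusion coefficient per Cartesian component is
\be
\kappa=\frac{TZ_hb_h^2}{\pi\alpha'}=\pi\sqrt\lambda\,T^3Z_h\,\sigma^{2/3}.
\ee
Dividing the upper bound in (\ref{dil}) by this expression, we find
\be\label{kappa}
\frac{\hat q}{\kappa}\leq\frac{4\pi}{\BB}\,\frac{\epsilon+p}{Ts}\approx2.40\,\frac{\epsilon+p}{Ts}.
\ee
The 't Hooft coupling and the dilaton profile have dropped out. At zero density the $\mathcal N=4$ plasma has the largest ratio $\hat q/\kappa$ in this class of models.

Ref. \cite{fps} also considered a constant two-form $e\,dt\wedge dx^1=-e\,dx^+\wedge dx^-$, and added $e$ to the $x^-x^-$ component of the induced metric. However, a two-form couples to the string through its pullback, which vanishes at constant $x^+$. The form is closed, so it does not enter the equations of motion either. With this coupling the field leaves $\hat q$ and our bounds unchanged.

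\section{Charged STU black holes}
We denote by $\hat q_5$ the result for the metric (\ref{stu}), as in Ref. \cite{fps}. We denote by $\hat q_{10}$ the result for its uplift to rotating D3-branes, which is independent of the position of the string on $S^5$ \cite{aem}. Put $\zeta=r^2-r_h^2$. Then
\be
Y-r_0^4u=\zeta\left(\zeta^2+r_h^2(3+A)\zeta+r_h^4D\right),
\ee
and the equations (\ref{stub}) and (\ref{qI}) give
\be\label{stuq}
\hat q=\frac{2r_0^2}{\pi\alpha'R^4}\left[\int_0^\infty\frac{\HH^\nu\,d\zeta}{\sqrt{\zeta\left(\zeta^2+r_h^2(3+A)\zeta+r_h^4D\right)}}\right]^{-1},
\ee
with $\nu=1/6$ for $\hat q_5$. The equation (4.9) of Ref. \cite{aem}, converted to our normalization, states that $\hat q_{10}$ is the same expression with $\nu=0$. In particular $\hat q_{10}\geq\hat q_5$.

Local thermodynamic stability in the grand canonical ensemble is lost on the surface $2-A+k_1k_2k_3=0$ \cite{cgub,ss}. Let $\mathcal S$ be the stable region around the neutral solution, that is, the connected component of
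\be
k_i\geq0,\qquad2-A+k_1k_2k_3>0
\ee
which contains the origin. If $A=3$ then $k_1k_2k_3\leq1$, and the last inequality fails. So $A<3$ in $\mathcal S$. Using also $k_1k_2k_3\leq(A/3)^3$, we see that away from the origin
\be\label{AD}
0<A<3,\qquad2<D<4\qquad\mbox{in }\mathcal S .
\ee

\subsection{General charges}
From $\HH_h\geq1+A$ and $D\leq2+A$ the equation (\ref{stuth}) gives
\be
\sigma\geq\frac{8(1+A)^2}{(2+A)^3}=1+\frac{A(4+2A-A^2)}{(2+A)^3}.
\ee
This exceeds one for $0<A<1+\sqrt5$. Therefore the relation (\ref{main}) yields
\be\label{enh}
\hat q_{10}\geq\hat q_5\geq\left(\frac{8\HH_h^2}{D^3}\right)^{5/6}\hat q_0>\hat q_0\qquad\mbox{for }0<A<1+\sqrt5 .
\ee
By (\ref{AD}) this covers every charged state in $\mathcal S$.

Some restriction on the charges is necessary. For a single charge $k$ the upper bound (\ref{upper}) reads
\be
\frac{\hat q_5}{\hat q_0}\leq\frac{8(1+k)^{7/3}}{(2+k)^3}<\frac{8}{(2+k)^{2/3}} .
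\ee
So on the unstable branch the charge suppresses $\hat q_5$ for all $k\geq21$.

\subsection{One, two and three charges}
Next we prove the ordering seen in Fig. 1 of Ref. \cite{fps}, for the planar solution. Let $j=1,2,3$ of the $q_i$ equal $q>0$ and let the others vanish. We compare these three black holes at the same $q$ and $T$, whenever they exist, in units where $\pi R^2T=1$. Let $u_j$ be the value of $r_h^2$ and $k_{(j)}=q/u_j$. The temperature (\ref{stuth}) gives $k_{(3)}<2$ and
\be
u_1=\frac{1+k_{(1)}}{(1+k_{(1)}/2)^2}\leq u_2=1\leq u_3=\frac{1}{(1+k_{(3)})(1-k_{(3)}/2)^2}.
\ee
We will also use
\be\label{aux}
(1+q)\left(1-\frac{k_{(3)}}2\right)^2=1+\frac{k_{(3)}^2}{4}-\frac{k_{(3)}^2}{1+k_{(3)}}\leq1 .
\ee

Now we examine each ingredient of the equation (\ref{stuq}). The coefficient $r_h^2(3+A)=3u_j+jq$ increases with $j$. So does $r_h^4D$, since its three values obey
\be
u_1^2(2+k_{(1)})\leq2(1+q)\leq2(1-k_{(3)}/2)^{-3}.
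\ee
Here the first inequality follows from $u_1\leq1$ and the second from (\ref{aux}). The three values of $r_0^2$ are
\be
u_1(1+k_{(1)})^{1/2},\qquad1+q,\qquad(1+k_{(3)})^{1/2}(1-k_{(3)}/2)^{-2}.
\ee
From $1+q\geq u_1(1+k_{(1)})$, $k_{(1)}\geq k_{(2)}$ and (\ref{aux}), the step $j\to j+1$ multiplies $r_0^2$ by at least $(1+k_{(j+1)})^{1/2}$. At fixed $\zeta$ it multiplies $\HH=(1+q/(u_j+\zeta))^j$ by at most $1+k_{(j+1)}$, because $u_{j+1}\geq u_j$. Therefore, in both five and ten dimensions,
\be
\hat q_{(j+1)}\geq(1+k_{(j+1)})^{1/2-\nu}\,\hat q_{(j)}>\hat q_{(j)} .
\ee

\subsection{Range in ten dimensions}
For $\nu=0$ the integral (\ref{stuq}) is elliptic. By Gauss's formula for the arithmetic-geometric mean $M$,
\be
m(A,D)\equiv\pi\left[\int_0^\infty\frac{dx}{\sqrt{x(x^2+(3+A)x+D)}}\right]^{-1}=M\left(\tfrac12\sqrt{3+A+2\sqrt D},\;D^{1/4}\right).
\ee
The prefactor of $m$ in $\hat q_{10}$ is proportional to $r_0^2r_h=R^3b_h^3$, that is, to the entropy density. Hence
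\be\label{agm}
\frac{\hat q_{10}}{\hat q_0}=\frac{s}{s_0}\,\frac{m(A,D)}{m(0,2)},\qquad m(0,2)=M(\sqrt2,1).
\ee
At the stability limits $(k_i)=(2,0,0)$ and $(1,1,0)$ this gives $1.368$ and $2.43$, in agreement with Ref. \cite{as}.

The integral shows that $m$ increases in both arguments. So the relation (\ref{AD}) implies $m(0,2)<m(A,D)<m(3,4)$. To bound $\sigma$, let $C=\sum_i(1+k_i)^{-1}$, so that $D=(C-1)\HH_h$. The Cauchy-Schwarz inequality gives $C\geq9/(3+A)>3/2$. The inequality of arithmetic and geometric means then gives
\be
\sigma=\frac{8}{\HH_h(C-1)^3}\leq8\left(\frac{C}{3(C-1)}\right)^3<8 .
\ee
Consequently every charged state in $\mathcal S$ obeys
\be\label{range}
1<\frac{\hat q_{10}/s}{\hat q_0/s_0}<\frac{M(\sqrt{5/2},\sqrt2)}{M(\sqrt2,1)}\approx1.249,\qquad
1<\frac{\hat q_{10}}{\hat q_0}<\frac{8M(\sqrt{5/2},\sqrt2)}{M(\sqrt2,1)}\approx9.99 .
\ee
All four limits are optimal. They are approached along the line $k_1=k_2=k_3=k$, which lies in $\mathcal S$ for $k<1$, as $k\to0$ and $k\to1$.

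\section{Higher derivative correction}
The proof of (\ref{main}) did not use the Einstein equations. It therefore applies to any corrected metric which obeys (i)--(iii), provided $\sigma$ and $\omega$ are defined by the equation (\ref{geom}). We illustrate this with the charged Gauss-Bonnet brane \cite{cno}, probed by a minimally coupled string. (The supersymmetric four-derivative correction considered in Ref. \cite{fps} is a different one, and we do not treat it.) The metric is
\be
ds^2=\frac{r^2}{\ell^2}\left(-\frac{\psi}{\psi_\infty}dt^2+d\vec x^2\right)+\frac{\ell^2dr^2}{r^2\psi},\qquad
\psi-\lambda_{GB}\psi^2=1-(1+Q^2)\frac{r_h^4}{r^4}+Q^2\frac{r_h^6}{r^6},
\ee
where $Q^2<2$, $\lambda_{GB}<1/4$, and we take the branch with $1-2\lambda_{GB}\psi>0$. The boundary value of $\psi$ is $\psi_\infty=2/(1+\sqrt{1-4\lambda_{GB}})$, and $R^2=\ell^2/\psi_\infty$. One finds $z=\ell R/r$, $n\equiv1$ and
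\be
W=\frac{r_h^4}{\ell^4R\,\psi_\infty}\;\frac{4(1+Q^2)-6Q^2r_h^2/r^2}{1-2\lambda_{GB}\psi}.
\ee
It follows that
\be
\sigma^{1/3}=\frac{\psi_\infty}{1-Q^2/2},\qquad\omega=\frac{1+Q^2}{(1-Q^2/2)\sqrt{1-4\lambda_{GB}}}.
\ee

The numerator of $W$ is positive and nondecreasing in $r$, and hence $\psi$ increases with $r$. For $\lambda_{GB}\geq0$ the denominator is nonincreasing in $r$, so the relation (\ref{nec}) holds. Therefore, for $0\leq\lambda_{GB}<1/4$ and every non-extremal charge,
\be\label{gb}
\left(\frac{\psi_\infty}{1-Q^2/2}\right)^{5/2}\leq\frac{\hat q}{\hat q_0}\leq\frac{(1+Q^2)\,\psi_\infty^2}{(1-Q^2/2)^3\sqrt{1-4\lambda_{GB}}}.
\ee

For $\lambda_{GB}<0$ and $Q=0$ the condition (iii) fails, and the argument runs in the opposite direction. The function $F$ is still bounded away from zero, so the equation (\ref{ratio}) remains valid. Now $v=1-2\lambda_{GB}\psi\geq1$ decreases with $g$, while $X=V$ and $c=\sigma^{-1/3}$. Hence (\ref{step1}) is an equality, and $\varphi$ is convex with $\varphi'\leq c$. This gives $\varphi\leq\xi$ and $1-\varphi\leq c(1-\xi)$, so $J\geq c^{1/4}\BB$ and
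\be
\frac{\hat q}{\hat q_0}\leq\psi_\infty^{5/2}<1 .
\ee
Thus for the neutral brane $\hat q-\hat q_0$ has the sign of $\lambda_{GB}$ at every value of the coupling, which proves the numerical observation of Ref. \cite{fadafan}. If one holds $\ell^2/\alpha'$ fixed instead of $R^2/\alpha'$, the ratios are divided by $\psi_\infty$ and the conclusion is the same.

\section{Conclusion}
We determined which values of the jet-quenching parameter are compatible with the null energy condition and with given $T$, $s$ and $\epsilon+p$. For a string of constant tension the answer is the region (\ref{region}), together with the AdS-Schwarzschild point. For a neutral plasma it reduces to the narrow band (\ref{neutral}). A dilaton which grows toward the horizon preserves the lower bound, and it turns the upper bound into the relation (\ref{kappa}) between two transport coefficients.

For the STU background we proved that the charges enhance $\hat q$ in the whole stable region $\mathcal S$, and that $\hat q$ grows with the number of equal charges. We also showed that the enhancement fails for a large single charge, where the solution is unstable. In ten dimensions $\hat q$ varies over $\mathcal S$ by a factor of about ten, while $\hat q/s$ varies by less than $25$ percent. A positive Gauss-Bonnet coupling keeps $\hat q$ above $\hat q_0$ at every charge.

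These results assume homogeneity, isotropy and a classical probe string. In a magnetized plasma $\hat q$ also depends on ratios of the spatial warp factors, which the relation (\ref{nec}) does not control. It would be interesting to find the corresponding bounds in that case.

\end{document}
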